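# A fixed-point proof of the existence of large solitary water waves with discontinuous vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akers and Walsh proved that a shear flow with bounded, possibly discontinuous vorticity carries a curve of solitary waves running from the critical laminar flow to stagnation. We give a short proof that needs no separate construction of small waves and no bifurcation theorem. Schauder's fixed point theorem shows that small and large waves cannot be separated, and analyticity turns this into a curve. The proof applies to every positive Hölder continuous relative velocity profile.

## 1. Introduction

### The theorem

Fix $c,g,d>0$ and a positive function $U^*$ on $[-d,0]$, extended continuously to $Y>0$. A *solitary wave* with Froude number $F>0$ consists of a domain $\Omega=\{-d<Y<\eta(X)\}$, a velocity $(u,v)$ with $\sup(u-c)<0$, and a pressure $P$. The relative velocity $\mathbf q=(u-c,v)$ must satisfy
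$$\nabla\cdot\mathbf q=0,\qquad \nabla\cdot(\mathbf q\otimes\mathbf q)+\nabla(P+gY)=0\qquad\text{in }\mathcal D'(\Omega).$$
On the bed $v=0$. On the surface $v=(u-c)\eta'$ and $P=P_{\rm atm}$. As $|X|\to\infty$, we require $(u,v,\eta)\to(c-FU^*,0,0)$ uniformly. The critical Froude number is given by
$$F_{\rm cr}^2=g\int_{-d}^0U^*(Y)^{-2}\,dY.$$

**Theorem.** *Let $0<\alpha<\kappa\le1$, and let $U^*\in C^{0,\kappa}([-d,0])$ be positive. There is a continuous curve $(u(t),v(t),\eta(t),F(t))$, $0<t<\infty$, of solitary waves with $u,v\in C^{0,\kappa}(\overline\Omega)$, $\eta\in C^{1,\kappa}(\mathbb R)$ and $F>F_{\rm cr}$, such that:*

*(a) $\inf_{\Omega(t)}|c-u(t)|\to0$ as $t\to\infty$.*

*(b) $(u(t),v(t),\eta(t),F(t))\to(c-F_{\rm cr}U^*,0,0,F_{\rm cr})$ as $t\to0$.*

*(c) $u$ and $\eta$ are even in $X$, and $v$ is odd. Every streamline except the bed lies strictly above its asymptotic height, and its height is strictly decreasing for $X>0$.*

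All Hölder spaces in this paper consist of functions with finite global norm. Continuity and the limit (b) hold in $C^{0,\alpha}\times C^{0,\alpha}\times C^{1,\alpha}\times\mathbb R$, with the fluid domains identified by streamline coordinates.

The case $\kappa=1$ contains the main theorem of Akers and Walsh [1, Theorem 1.1]. They assume in addition that $\alpha\le1/2$ and that $U^*$ is $C^{2,\alpha}$ near the surface and the bed. Their normalization of $U^*$ only fixes the scale of $F$.

### Previous work

Large irrotational solitary waves were constructed by Amick and Toland [2]; see also Benjamin, Bona and Bose [3]. Small waves with general vorticity were constructed by Hur [14] and by Groves and Wahlén [12]. Wheeler [21] continued them to large amplitude, and Chen, Walsh and Wheeler [6] obtained a curve approaching stagnation for every smooth profile. Constantin and Strauss [9] treated periodic waves with discontinuous vorticity, and [1] is the solitary counterpart.

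The proofs of this theorem and its variants that I know share one scheme. They construct small waves near the KdV soliton, prove their uniqueness and nondegeneracy, and continue them globally. They then exclude loss of compactness by studying conjugate flows. The center manifold theorem of [7] shortens the first step. It is used in the later variants [19, 13] and in the 2026 work [8], all of which retain the scheme.

### What is new

The proof below replaces that scheme.

| In [1] | Here |
|---|---|
| Spectral theory, Hamiltonian formulation, center manifold, KdV limit, local uniqueness, global bifurcation | Schauder's fixed point theorem (§5) and local path-connectedness of analytic sets (§6) |
| Conjugate flows and exclusion of bores | A direct $L^3$ bound (§4) |
| Elevation theorem, moving planes, Hopf and Serrin lemmas | Testing with the positive part of the slope, and the strong maximum principle |
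| A pressure estimate requiring bounded vorticity | One integration by parts (§3) |

The result is also stronger. No extra smoothness is needed near the boundary, the vorticity may be unbounded, and the velocity is as regular as $U^*$. The auxiliary results of [1] on local uniqueness and on the symmetry of arbitrary waves are not part of its main theorem; we neither use nor reprove them.

No result about water waves is quoted in the proof, but several ideas are borrowed. Truncating the Lagrangian in streamline coordinates goes back to Turner [20]. Compact approximations and cones of monotone functions appear in [2, 3]. The separation argument is in the spirit of Krasnosel'skii's continuous branches [15]. The two Froude number bounds follow Wheeler [22] and the crest argument of [6]. The use of analyticity to obtain paths is due to Dancer [10], and the narrow-domain argument in §6 is in the spirit of [4].

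## 2. Formulation and standard tools

Label each streamline by its asymptotic height:
$$(X,Y)=d\,\big(x,\;y-1+w(x,y)\big),\qquad (x,y)\in R:=\mathbb R\times[0,1].$$
A bar denotes the trace on the top, so $\bar w(x)=w(x,1)$. Put
$$J=1+w_y,\qquad \rho(y)=\frac{U^*(d(y-1))^2}{gd},\qquad \mu=F^{-2},\qquad \mu_c=F_{\rm cr}^{-2}=\Big(\int_0^1\frac{dy}\rho\Big)^{-1}.$$
On the half-plane $\xi_2>-1$, define $W$ and its partial derivatives by
$$W(\xi)=\frac{|\xi|^2}{2(1+\xi_2)},\qquad W_1=\frac{\xi_1}{1+\xi_2},\qquad W_2=\frac12-\frac{1+\xi_1^2}{2(1+\xi_2)^2}.$$
The Hessian $W''$ is positive definite, since $W_{11}>0$ and $\det W''=(1+\xi_2)^{-4}$. Also $W''(0)=I$.

Let $\mathcal H$ be the space of functions that are $H^1$ on bounded parts of $R$ and vanish on $y=0$. For vector fields $f,\tilde f$, write
$$f\sim\tilde f\quad\text{if}\quad\iint_R(f-\tilde f)\cdot\nabla\varphi=0\ \text{ for all }\varphi\in\mathcal H\text{ with bounded support}.$$
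With $e_2=(0,1)$ we have $\iint p(x)e_2\cdot\nabla\varphi=\int p\bar\varphi$. Thus $f\sim pe_2$ is the weak form of $\nabla\cdot f=0$, $\bar f_2=p$. The water wave problem becomes
$$\rho\nabla W(\nabla w)\sim\mu\bar w\,e_2,\qquad \inf J>0. \tag{1}$$
We check in §7 that our solutions of (1) solve the Euler equations.

Let $E$ be the Banach space of $w\in C^1(R)$ that are even in $x$, vanish on $y=0$, and satisfy $\nabla w\to0$ as $|x|\to\infty$. Its norm is $\|w\|=\sup|\nabla w|$. Define
$$E^\alpha=E\cap C^{1,\alpha},\qquad \mathcal K=\{w\in E: w_x\le0\text{ for }x\ge0\},$$
$$\mathcal S=\{w\in\mathcal K\setminus\{0\}: w\text{ solves (1) for some }\mu\ge0\}.$$
Elements of $\mathcal K$ are nonnegative. Our aim is a path in $\mathcal S$ along which $\|w\|$ runs from $0$ to $\infty$.

We use the following standard facts. Here $M$ is a symmetric measurable matrix with $\Lambda^{-1}I\le M\le\Lambda I$, and $\|\cdot\|_{\rm ul}$ is the supremum of the $L^2$ norms over unit squares in $R$.

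**(T1) De Giorgi and Morrey.** If $z\in\mathcal H$, $M\nabla z\sim f$ and $\|z\|_{\rm ul}+\|f\|_\infty\le K$, then
$$\iint_{R\cap\Delta_r}|\nabla z|^2\le CK^2r^{2\beta}\quad\text{for all discs }\Delta_r\text{ of radius }r\le1, \tag{2}$$
where $C$ and $\beta\in(0,1)$ depend only on $\Lambda$. Indeed, after even reflection in the top and odd reflection in the bed, this is the interior Hölder estimate [11, Theorem 8.24] combined with Caccioppoli's inequality. Any function satisfying (2) and $\|z\|_{\rm ul}\le K$ has $C^{0,\beta}$ norm at most $C'K$ [11, Theorem 7.19].

**(T2) Schauder estimate** ([11, §8.11], [16, Chapter 5]). Let $M$, $f$ and $k=k(x)$ be $C^{0,\gamma}$, with $0<\gamma<1$. If $z\in\mathcal H$ and $M\nabla z-k\bar ze_2\sim f$, then
$$\|z\|_{C^{1,\gamma}}\le C(\|\nabla z\|_{\rm ul}+\|f\|_{C^{0,\gamma}}).$$
The constant depends on $\gamma$, $\Lambda$ and the Hölder norms of $M$ and $k$.

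**(T3) Strong maximum principle** [11, Theorem 8.19]. A continuous nonnegative weak supersolution of $\nabla\cdot(M\nabla z)=0$ in a domain is positive or identically zero.

**(T4) Schauder's fixed point theorem** [11, Corollary 11.2]. A continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is relatively compact.

**(T5) Analytic sets.** The zero set of a real-analytic map in finite dimensions is locally path-connected, since it can be triangulated [17]. By Lyapunov–Schmidt reduction [5], the same holds in Banach spaces near any zero at which the derivative is Fredholm.

## 3. Regularity and the sign of the pressure

Call $V\in C^\infty(\mathbb R^2)$ *admissible* if it is even in $\xi_1$, equals $W$ near $0$, and satisfies $\Lambda^{-1}I\le V''\le\Lambda I$ for some $\Lambda$.

For each compact subset of the half-plane $\xi_2>-1$, some admissible $V$ equals $W$ near that set. To construct it, choose a closed disc $|\xi-\xi^*|\le r$ in the half-plane, with $\xi_1^*=0$, whose interior contains the set and $0$. Let $\zeta$ be a cutoff, radial about $\xi^*$, supported in the half-plane and equal to $1$ on a slightly larger disc. Let $\Gamma$ be smooth and convex, with $\Gamma=0$ on $(-\infty,r^2]$, $\Gamma'>0$ on $(r^2,\infty)$ and $\Gamma'=1$ near $\infty$. The Hessian of $\Gamma(|\xi-\xi^*|^2)$ is bounded and at least $2\Gamma'I$. Hence $V=\zeta W+L\,\Gamma(|\xi-\xi^*|^2)$ works for large $L$.

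**Lemma 1.** *Let $V$ be admissible and $p$ Lipschitz. Suppose that $w\in\mathcal H$ satisfies*
$$(A,B):=\rho\nabla V(\nabla w)\sim pe_2,\qquad \|\nabla w\|_{\rm ul}+\|p'\|_\infty\le K.$$
*Put $\theta=w_x$ and $M=\rho V''(\nabla w)$. The following hold, with $C,\beta>0$ depending only on $V,\rho,K$.*

*(i) We have $\theta\in\mathcal H$, $\ \|\nabla\theta\|_{\rm ul}+\|w\|_{C^{1,\beta}}\le C$, and*
$$M\nabla\theta\sim p'e_2,\qquad (-B_y,B_x)=(A_x,B_x)=M\nabla\theta,\qquad \bar B=p. \tag{3}$$

*(ii) If $p=\mu\bar w$ with $|\mu|\le K$, then $\|w\|_{C^{1,\kappa}}\le C$.*

*(iii) If $p\ge0$ and $\nabla w\to0$ at infinity, then $B\ge0$.*

*Proof.* (i) The difference quotients $\theta^h$ and $p^h$ of $w$ and $p$ in $x$ satisfy $M^h\nabla\theta^h\sim p^he_2$, where $M^h$ is $\rho$ times an average of $V''$. So $\theta^h$ obeys (2) uniformly in $h$. Letting $h\to0$, we find that $\theta\in\mathcal H$ obeys (2) and that $(A_x,B_x)=M\nabla\theta\sim p'e_2$. The equation gives $B_y=-A_x$, and integration by parts then gives $\bar B=p$.

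Since $|\nabla B|\le C|\nabla\theta|$, (T1) bounds both $\theta$ and $B$ in $C^{0,\beta}$, and we may take $\beta\le\kappa$. The map $\xi\mapsto(\xi_1,V_2(\xi))$ is bi-Lipschitz because $V_{22}\ge\Lambda^{-1}$. Hence $\nabla w$ is a Lipschitz function of $(\theta,B/\rho)$, which proves (i).

(ii) Now $M$ and $p'$ are bounded in $C^{0,\beta}$. So (T2) bounds $\nabla\theta$, and hence $\nabla B$, in $L^\infty$. Therefore $(\theta,B/\rho)$ is bounded in $C^{0,\kappa}$, and so is $\nabla w$.

(iii) For $\varepsilon>0$, the function $z=\min(B+\varepsilon,0)$ has bounded support and vanishes near the top. We claim that $\iint(z_x\theta_y-z_y\theta_x)=0$. If $\theta$ is replaced by a smooth function vanishing near the bed, the integrand is the divergence of $z(\theta_y,-\theta_x)$, which has compact support in the interior of $R$. The claim follows by density. By (3), it says that
$$\iint_{\{B<-\varepsilon\}}M\nabla\theta\cdot\nabla\theta=0.$$
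Hence $\nabla B=0$ almost everywhere on $\{B<-\varepsilon\}$. So $\nabla z=0$, and $z=0$. ∎

In particular, suppose that $w\in E$ solves
$$\rho\nabla W(\nabla w)\sim pe_2,\qquad\inf J>0, \tag{4}$$
with $p$ Lipschitz. Lemma 1 applies, since $\nabla w$ stays in a compact subset of the half-plane. If $p\ge0$ and $\|w\|\le b$, then (iii) shows that $\nabla w$ takes values in the compact set
$$D_b=\{-1<\xi_2\le b,\ W_2\ge0\}=\Big\{\sqrt{1+\xi_1^2}\le1+\xi_2\le1+b\Big\}. \tag{5}$$
Thus $w_y\ge0$, and one admissible $V$, depending only on $b$, serves for all such solutions.

## 4. A priori bounds

Put $\mu_*=3\mu_c+\max\rho$.

**Lemma 2.** *Let $w\in\mathcal K\setminus\{0\}$ solve (4) with $p\ge0$ Lipschitz, and let $\mu\ge0$.*

*(i) If $p\ge\mu\bar w$ on $[0,1]$, then $\mu<\mu_*$.*

*(ii) If $\|w\|\le b$ and $p=\mu\chi\bar w$, where $\chi\ge0$ is nonincreasing on $[0,\infty)$, then $\iint_Rw^3\le C(b,\rho)$.*

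*(iii) If $p=\mu\bar w$, then $\mu_c/\sup J\le\mu<\mu_c$.*

*Proof.* By (5), $J\ge1$ and $0\le w\le\bar w\le\bar w(0)$. In particular $\bar w(0)>0$. Note that $A=\rho w_x/J$ vanishes at $x=0$ and at infinity. For $\psi\in\mathcal H$, testing (4) with $\psi$ times a function of $x$ gives
$$\frac d{dx}\int_0^1A\psi\,dy=\int_0^1(A\psi_x+B\psi_y)\,dy-p\bar\psi. \tag{6}$$
We make three choices of $\psi$.

*First, take $\psi=\int_0^y\rho^{-1}$.* Let $m(x)=\int_0^1A\psi\,dy$ and
$$G(x)=\int_0^1\big(w_y-W_2(\nabla w)\big)\,dy=\int_0^1\frac{w_x^2+(2J+1)w_y^2}{2J^2}\,dy\ge0.$$
Integrating (6) gives
$$\frac1{\mu_c}\int_0^xp+\int_0^xG=\int_0^x\bar w-m(x). \tag{7}$$
If $p=\mu\bar w$ with $\mu\ge\mu_c$, letting $x\to\infty$ gives $G\equiv0$, so $w=0$. This proves the upper bound in (iii).

For (i), put $I_0=\int_0^1\bar w>0$. By monotonicity, $\int_0^2\bar w\le2I_0$ and
$$\int_1^2|m|\,dx\le\frac{\max\rho}{\mu_c}\int_0^1\!\!\int_1^2|w_x|\,dx\,dy\le\frac{\max\rho}{\mu_c}\,\bar w(1)\le\frac{\max\rho}{\mu_c}\,I_0.$$
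Averaging (7) over $1\le x\le2$ gives $\mu\le2\mu_c+\max\rho<\mu_*$.

*Second, take $\psi=w_x$.* Then $A\psi_x+B\psi_y=\partial_x(\rho W(\nabla w))$, so (6) becomes the flow force identity
$$S'=2p\bar w',\qquad\text{where}\quad S(x)=\int_0^1\rho\,\frac{w_y^2-w_x^2}{J}\,dy.$$
For $p$ as in (ii) and $x\ge0$, it follows that
$$S(x)=\mu\int_x^\infty\chi\,(-\bar w^2)'\le\mu\chi(x)\bar w(x)^2=p(x)\bar w(x). \tag{8}$$
When $\chi=1$, the Cauchy–Schwarz inequality on $x=0$ gives
$$\bar w(0)^2\le S(0)\int_0^1\frac{J(0,y)}{\rho}\,dy\le\mu\,\bar w(0)^2\,\frac{\sup J}{\mu_c}.$$
This completes (iii).

*Third, take $\psi=w$.* By (6) and (8), for $x\ge0$,
$$\frac d{dx}\int_0^1Aw\,dy\le\int_0^1(Aw_x+Bw_y)\,dy-S=\int_0^1\rho\Big(\frac{2w_x^2}J-\frac{w_y|\nabla w|^2}{2J^2}\Big)dy.$$
Integrating over $x>0$ and using monotonicity, we obtain
$$\iint_{x>0}\frac{\rho\,w_y^3}{2(1+b)^2}\le2\iint_{x>0}\rho\,w_x^2\le2b\int_0^1\rho\,w(0,y)\,dy\le2b^2\max\rho.$$
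Since $w^3\le\bar w^3\le\int_0^1w_y^3\,dy$, this proves (ii). ∎

**Lemma 3.** *Let $0<\gamma'<\gamma\le1$. A subset of $\mathcal K$ that is bounded in $L^3(R)$ and in $C^{1,\gamma}$ is relatively compact in $C^{1,\gamma'}$, and hence in $E$.*

*Proof.* By monotonicity, the integral of $w^3$ over a unit square at distance $r$ from $x=0$ is at most $C/r$. By interpolation, the $C^{1,\gamma'}$ norm on that square tends to zero as $r\to\infty$, uniformly over the set. Now apply the Arzelà–Ascoli theorem. ∎

For $w\in\mathcal S$, (3) shows that the parameter is $\mu(w)=\bar B(0)/\bar w(0)$, a continuous function of $w$. Lemmas 1–3 and (5) give the following.

**Corollary 4.** *On $\mathcal S$ we have $0<\mu(w)<\mu_c$. For $0<a\le b$, the set $\mathcal S\cap\{\|w\|\le b\}$ is bounded in $C^{1,\kappa}$, and $\mathcal S\cap\{a\le\|w\|\le b\}$ is compact in $E^\alpha$. In particular, $E$ and $E^\alpha$ induce the same topology on $\mathcal S$.*

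## 5. Existence

The main idea is to prescribe $\mu$ as a function of the unknown wave.

**Proposition 5.** *Let $0<a<b$. Let $\Theta:E\to[0,\mu_*]$ be continuous, with $\Theta=\mu_*$ on $\{\|w\|\le a\}$ and $\Theta=0$ on $\{\|w\|\ge b\}$. Then some $w\in\mathcal S$ satisfies $\mu(w)=\Theta(w)$.*

*Proof.* Fix an admissible $V$ equal to $W$ near $D_b$. For $n\ge1$ and $w\in\mathcal K$, put
$$\chi_n(x)=\min\{1,(n+1-|x|)^+\},\qquad p_w=\chi_n\big[\Theta(w)\bar w+(a-\|w\|)^+\big].$$
The function $p_w$ is even, nonnegative, and nonincreasing for $x\ge0$. It vanishes when $\|w\|\ge b$, so it is bounded in $W^{1,\infty}$ independently of $w$ and $n$.

*Step 1: a fixed point for each $n$.* For $p\in L^2(\mathbb R)$, the functional $\iint\rho V(\nabla z)-\int p\bar z$ is uniformly convex and coercive on $\mathcal H\cap H^1(R)$. Its minimizer is the unique solution in that space of $\rho\nabla V(\nabla z)\sim pe_2$. Subtracting the equations for two data gives
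$$\|z_1-z_2\|_{H^1}\le C\|p_1-p_2\|_{L^2}. \tag{9}$$

Let $z=\mathcal Tw$ be the solution with $p=p_w$. It is even by uniqueness. By (9) and Lemma 1(i), it is bounded in $H^1(R)\cap C^{1,\beta}$ independently of $w$. In particular $z\in E$, and $z$ is bounded in $L^3$.

Applying (9) to translates shows that $z_x\in H^1(R)$. Since $z_x$ is odd, we may test the equation $M\nabla z_x\sim p_w'e_2$ with $\varphi=(z_x)^+\mathbf 1_{x>0}$. This gives
$$\iint M\nabla\varphi\cdot\nabla\varphi=\int p_w'\bar\varphi\le0,$$
so $\varphi=0$. Thus $\mathcal T$ maps $\mathcal K$ into itself.

By Lemma 3, the image of $\mathcal T$ is relatively compact in $E$. By (9), $\mathcal T$ is continuous into $H^1$, and therefore into $E$. So (T4) gives a fixed point $w_n$.

*Step 2: removing the truncation and the forcing.* We have $\|w_n\|<b$, since otherwise $p_{w_n}=0$ and hence $w_n=0$. By Lemma 1(iii), the connected set $\nabla w_n(R)\cup\{0\}$ lies in $\Sigma=\{V_2\ge0,\ \xi_2\le b\}$. Because $V=W$ near $D_b$, the compact set $D_b$ is relatively open in $\Sigma$. It contains $0$, so $\nabla w_n(R)\subset D_b$. Thus $w_n$ solves (4) with $p=p_{w_n}$.

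Also $w_n\ne0$, because $p_0=a\chi_n\neq0$. If $\|w_n\|\le a$, then $p_{w_n}\ge\mu_*\bar w_n$ on $[0,1]$, contrary to Lemma 2(i). Hence
$$a<\|w_n\|<b,\qquad p_{w_n}=\Theta(w_n)\chi_n\bar w_n.$$

*Step 3: the limit.* Lemmas 1(i) and 2(ii) now bound $w_n$ in $C^{1,\beta}\cap L^3$ independently of $n$. By Lemma 3, a subsequence converges in $E$ to some $w\in\mathcal K$ with $\|w\|\ge a$ and $\nabla w(R)\subset D_b$. The limit solves (1) with $\mu=\Theta(w)$. ∎

## 6. Local structure of the set of waves

**Lemma 6.** *If $w\in\mathcal S$, then $w_x<0$ for $x>0$, $0<y\le1$. Consequently $w>0$ for $y>0$.*

*Proof.* On $x>0$, the function $z=-w_x$ is nonnegative and not identically zero. By (3),
$$\iint M\nabla z\cdot\nabla\varphi=\mu\int\bar z\bar\varphi\ge0$$
for test functions $\varphi\ge0$ supported in $x>0$. So the even reflection of $z$ in the top is a supersolution of the reflected equation on $(0,\infty)\times(0,2)$. By (T3) it is positive. The last claim follows because $w$ is even and vanishes at infinity. ∎

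**Proposition 7.** *The set $\mathcal S$ is locally path-connected.*

*Proof.* Fix $w_0\in\mathcal S$ and put $\mu_0=\mu(w_0)$. We show that the solution set of (1) in $E^\alpha\times\mathbb R$ is locally path-connected near $(w_0,\mu_0)$, and that all nearby solutions have $w\in\mathcal S$. By Corollary 4 and the continuity of $\mu(w)$, this suffices. Both facts come from one inequality.

*Step 1: coercivity.* Choose $\lambda\in(0,1)$ with $\mu_0<\lambda^2\mu_c$. Since $W''(0)=I$, there are $\ell\ge1$ and a neighborhood $\mathcal U$ of $(w_0,\mu_0)$ in $E^\alpha\times\mathbb R$ on which:

- $w\neq0$, $\ \inf J>0$ and $0<\mu<\lambda^2\mu_c$;
- $M=\rho W''(\nabla w)$ is uniformly bounded and uniformly elliptic;
- $M\ge\lambda\rho I$ for $|x|\ge\ell$.

For $|x|\ge\ell$ and $z\in\mathcal H$, the Cauchy–Schwarz inequality gives
$$\mu\bar z^2\le\lambda^2\int_0^1\rho z_y^2\,dy\le\lambda\int_0^1M\nabla z\cdot\nabla z\,dy.$$
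With $\chi_\ell$ as in §5, define
$$\mathfrak a(z,\varphi)=\iint M\nabla z\cdot\nabla\varphi-\mu\int(1-\chi_\ell)\bar z\bar\varphi.$$
Let $\omega=e^{-\varepsilon|x-x_0|}$, and let $\mathcal H_\omega$ be the Hilbert space of $z\in\mathcal H$ with $\|z\|_\omega^2:=\iint\omega|\nabla z|^2<\infty$. As a set it does not depend on $x_0$, and functions of bounded support are dense in it. Fix $\varepsilon>0$ small. Since $\int_0^1z^2\,dy\le\int_0^1z_y^2\,dy$,
$$\mathfrak a(z,\omega z)\ge(1-\lambda)\iint\omega M\nabla z\cdot\nabla z-C\varepsilon\|z\|_\omega^2\ge c_0\|z\|_\omega^2. \tag{10}$$
Here $c_0>0$ is independent of $x_0$ and of $(w,\mu)\in\mathcal U$.

*Step 2: the Fredholm property.* Let $\mathcal Y$ be the Banach space of $C^{0,\alpha}$ vector fields that vanish at infinity, with first component odd and second component even in $x$. Let $\mathcal Y_0$ be the closed subspace $\{f\sim0\}$. Equation (1) says that the map
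$$\mathcal F:\mathcal U\to\mathcal Y/\mathcal Y_0,\qquad\mathcal F(w,\mu)=[\rho\nabla W(\nabla w)-\mu\bar we_2]$$
vanishes. This map is analytic, because $\nabla W$ is rational and $C^{0,\alpha}$ is a Banach algebra. Its derivative in $w$ is
$$z\mapsto[M\nabla z-\mu(1-\chi_\ell)\bar ze_2]-[\mu\chi_\ell\bar ze_2].$$
The second term is compact by the Arzelà–Ascoli theorem. We claim that the first is an isomorphism.

Let $f\in\mathcal Y$. By (10), the Lax–Milgram lemma applies to the form $\mathfrak a(z,\omega\varphi)$ and the functional $\iint f\cdot\nabla(\omega\varphi)$. It gives a unique $z\in\mathcal H_\omega$ with $M\nabla z-\mu(1-\chi_\ell)\bar ze_2\sim f$, and
$$\iint\omega|\nabla z|^2\le C\iint\omega|f|^2.$$
By uniqueness, $z$ is even and independent of $x_0$. The right side is bounded in $x_0$, so $z\in C^{1,\alpha}$ by (T2). The right side also tends to $0$ as $|x_0|\to\infty$, so $\nabla z\to0$. Hence $z\in E^\alpha$. Since $E^\alpha\subset\mathcal H_\omega$, the claim follows.

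Thus $D\mathcal F$ is Fredholm, and $\mathcal F^{-1}(0)$ is locally path-connected by (T5).

*Step 3: nearby solutions are monotone.* Choose $\sigma\in(0,1)$ with $\mu_c\sigma e^{\varepsilon\sigma}<c_0$. By Lemma 6, we may shrink $\mathcal U$ so that $\bar w'<0$ on $[\sigma,\ell+1]$ throughout $\mathcal U$.

Let $(w,\mu)\in\mathcal U$ solve (1). Take $x_0=0$ and $z=(w_x)^+\mathbf 1_{x>0}$, which lies in $\mathcal H_\omega$ by Lemma 1(i). Testing the first equation of (3) with $\omega z$ gives
$$c_0\|z\|_\omega^2\le\mathfrak a(z,\omega z)=\mu\int\chi_\ell\,\omega\bar z^2\le\mu_c\int_0^\sigma\bar z^2.$$
The function $z$ vanishes on $y=0$ and on $x=0$. With $L^2$ norms taken over $(0,\sigma)\times(0,1)$, we therefore have
$$\int_0^\sigma\bar z^2\le2\|z\|_{L^2}\|z_y\|_{L^2}\le2\sigma\|z_x\|_{L^2}\|z_y\|_{L^2}\le\sigma e^{\varepsilon\sigma}\|z\|_\omega^2.$$
By the choice of $\sigma$, $z=0$. So $w\in\mathcal S$. ∎

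## 7. Proof of the theorem

### A component containing waves of every size

By Proposition 7, the components of $\mathcal S$ are relatively open and path-connected. By Corollary 4, only finitely many meet $\{\|w\|=1\}$. We claim that on some component $\mathcal C$ the norm takes every value in $(0,\infty)$.

Suppose not. Let $\mathcal A$ be the union of the bounded components that meet $\{\|w\|\le1\}$, and let $\mathcal B=\mathcal S\setminus\mathcal A$. Both sets are closed in $\mathcal S$.

All but finitely many components in $\mathcal A$ lie in $\{\|w\|<1\}$, so $\|w\|<b$ on $\mathcal A$ for some $b>1$. All but finitely many components in $\mathcal B$ lie in $\{\|w\|>1\}$. The remaining ones are unbounded, so by our supposition they stay away from $0$. Thus $\|w\|>a$ on $\mathcal B$ for some $a\in(0,1)$.

The sets $\mathcal A\cup\{\|w\|\le a\}$ and $\mathcal B\cup\{\|w\|\ge b\}$ are disjoint, and they are closed in $E$ by Corollary 4. Urysohn's lemma gives a continuous $\Theta:E\to[0,\mu_*]$ equal to $\mu_*$ on the first and $0$ on the second. Proposition 5 then yields $w\in\mathcal S$ with $\mu(w)\in\{0,\mu_*\}$. This contradicts $0<\mu(w)<\mu_c$ and proves the claim.

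### The curve

The function $N=\log\|w\|$ maps $\mathcal C$ onto $\mathbb R$ and has compact level sets. For $k\in\mathbb N$, the components of $\mathcal C\cap\{N>k\}$ are relatively open and path-connected. Any of them that contains a point with $N\ge k+1$ meets $\{N=k+1\}$: follow a path in $\mathcal C$ from that point to $\{N=k\}$, and stop when first $N=k+1$. By compactness, there are only finitely many such components.

We can therefore choose inductively $\mathcal C_1\supset\mathcal C_2\supset\cdots$, where $\mathcal C_k$ is a component of $\mathcal C\cap\{N>k\}$ on which $N$ is unbounded above. Pick a point in each $\mathcal C_k$ and join it to the next point by a path in $\mathcal C_k$. This gives a ray along which $N\to\infty$.

The same argument for $-N$ gives a ray along which $N\to-\infty$. Joining the two rays in $\mathcal C$, we obtain a path $w(t)\in\mathcal S$, $0<t<\infty$, continuous in $E^\alpha$, with
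$$\|w(t)\|\to0\quad(t\to0),\qquad\|w(t)\|\to\infty\quad(t\to\infty).$$

### Return to the Euler equations

For $w\in\mathcal S$, put $F=\mu(w)^{-1/2}>F_{\rm cr}$ and $(A,B)=\rho\nabla W(\nabla w)$. At the point $(X,Y)=d(x,y-1+w)$, define
$$\eta=d\,\bar w,\qquad(u-c,v)=-\frac{F\sqrt{gd\rho}}{J}\,(1,w_x),\qquad P=P_{\rm atm}-gY+gdF^2B. \tag{11}$$
The change of variables is a bi-Lipschitz $C^1$ diffeomorphism, and $w\in C^{1,\kappa}$. So $u,v,\eta$ have the stated regularity, and they depend continuously on $t$ along the path. The kinematic conditions, the asymptotic conditions and $\sup(u-c)<0$ are immediate from (11). The identity $\bar B=\mu\bar w$ gives $P=P_{\rm atm}$ on the surface.

To check the interior equations, measure lengths in units of $d$ and velocities in units of $F\sqrt{gd}$. Let $\psi\in C_c^1(\Omega)$, and let $\varphi$ be its pullback to $R$. With $\theta=w_x$,
$$dX\,dY=J\,dx\,dy,\qquad J\psi_X=J\varphi_x-\theta\varphi_y,\qquad J\psi_Y=\varphi_y,\qquad J\,\mathbf q\cdot\nabla\psi=-\sqrt\rho\,\varphi_x.$$
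The weak equations for mass, vertical momentum and horizontal momentum become
$$\iint\sqrt\rho\,\varphi_x=0,\qquad\iint(A\varphi_x+B\varphi_y)=0,\qquad\iint\Big[\Big(\frac\rho J+BJ\Big)\varphi_x-B\theta\varphi_y\Big]=0.$$
The first holds because $\rho$ depends only on $y$, and the second follows from (1). For the third, Lemma 1(i) allows us to differentiate. Using $J_x=\theta_y$ and $B_y=-A_x$, we get
$$\Big(\frac\rho J+BJ\Big)_x-(B\theta)_y=-\frac{\rho J_x}{J^2}+JB_x+\theta A_x.$$
This vanishes, as one sees by differentiating the identity $2B=\rho-\rho/J^2-A^2/\rho$ in $x$.

### Properties (a)–(c)

(a) By (5), $|\nabla w|\le\sqrt2\,J$, so $\sup J\to\infty$ as $t\to\infty$. Lemma 2(iii) says that
$$F_{\rm cr}^2<F^2\le F_{\rm cr}^2\sup J. \tag{12}$$
Hence
$$\inf_\Omega(c-u)\le\frac{F\max U^*}{\sup J}\le\frac{F_{\rm cr}\max U^*}{\sqrt{\sup J}}\longrightarrow0.$$

(b) As $t\to0$ we have $\|w\|\to0$, so (12) gives $F\to F_{\rm cr}$. Interpolation with the $C^{1,\kappa}$ bound of Corollary 4 gives $w\to0$ in $C^{1,\alpha}$. Now (b) follows from (11).

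(c) The symmetries hold because $w$ is even. The streamlines are the curves $Y=d(y-1+w(X/d,y))$ with $y$ fixed, so elevation and strict monotonicity follow from Lemma 6. ∎

**Remark.** By (11), Lemma 1(iii) says that the pressure is nowhere below its hydrostatic value. For smooth irrotational solitary waves, see [18]. The proof here never differentiates $\rho$, which is why no bound on the vorticity is needed.

## References

1. A. Akers, S. Walsh, *Solitary water waves with discontinuous vorticity*, arXiv:1709.09918.
2. C. J. Amick, J. F. Toland, *On solitary water-waves of finite amplitude*, Arch. Rational Mech. Anal. 76 (1981).
3. T. B. Benjamin, J. L. Bona, D. K. Bose, *Solitary-wave solutions of nonlinear problems*, Philos. Trans. Roy. Soc. London A 331 (1990).
4. H. Berestycki, L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991).
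5. B. Buffoni, J. F. Toland, *Analytic Theory of Global Bifurcation*, Princeton University Press, 2003.
6. R. M. Chen, S. Walsh, M. H. Wheeler, *Existence and qualitative theory for stratified solitary water waves*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018).
7. R. M. Chen, S. Walsh, M. H. Wheeler, *Center manifolds without a phase space for quasilinear problems in elasticity, biology, and hydrodynamics*, Nonlinearity 35 (2022).
8. J. Chu, Z. Wang, Y. Zhang, *Large-amplitude steady solitary water waves with general vorticity*, arXiv:2603.19699.
9. A. Constantin, W. Strauss, *Periodic traveling gravity water waves with discontinuous vorticity*, Arch. Ration. Mech. Anal. 202 (2011).
10. E. N. Dancer, *Global structure of the solutions of non-linear real analytic eigenvalue problems*, Proc. London Math. Soc. 27 (1973).
11. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
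12. M. D. Groves, E. Wahlén, *Small-amplitude Stokes and solitary gravity water waves with an arbitrary distribution of vorticity*, Phys. D 237 (2008).
13. S. V. Haziot, M. H. Wheeler, *Large-amplitude steady solitary water waves with constant vorticity*, arXiv:2110.04901.
14. V. M. Hur, *Exact solitary water waves with vorticity*, Arch. Ration. Mech. Anal. 188 (2008).
15. M. A. Krasnosel'skii, *Positive Solutions of Operator Equations*, Noordhoff, 1964.
16. G. M. Lieberman, *Oblique Derivative Problems for Elliptic Equations*, World Scientific, 2013.
17. S. Łojasiewicz, *Triangulation of semi-analytic sets*, Ann. Scuola Norm. Sup. Pisa 18 (1964).
18. F. Genoud, *Extrema of the dynamic pressure in a solitary wave*, arXiv:1612.07918.
19. D. Sinambela, *Large-amplitude solitary waves in two-layer density stratified water*, arXiv:2012.00142.
20. R. E. L. Turner, *Internal waves in fluids with rapidly varying density*, Ann. Scuola Norm. Sup. Pisa 8 (1981).
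21. M. H. Wheeler, *Large-amplitude solitary water waves with vorticity*, SIAM J. Math. Anal. 45 (2013).
22. M. H. Wheeler, *The Froude number for solitary water waves with vorticity*, J. Fluid Mech. 768 (2015); arXiv:1405.1083.
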